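\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{subsubsection}
\newtheorem{introthm}[subsection]{Theorem}
\newtheorem{introcor}[subsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[subsubsection]{Remarks}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\fkt}{\mathfrak{t}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\dR}{\mathrm{dR}}
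\newcommand{\an}{\mathrm{an}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MT}{MT}

\begin{document}

\title[Hodge classes over $p$-adic fields]{Hodge classes on abelian varieties with arbitrary reduction over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a $p$-adic field, with no assumption on its reduction. The lattices in the Raynaud uniformization of $A$ and the algebraic cycles on the abelian part of its special fiber generate a $\Q$-subspace of de Rham cohomology. We show that the Hodge classes of codimension $r$ on $A$ are exactly the elements of this subspace which are killed by monodromy and lie in $\Fil^r$. This describes the Mumford--Tate group in $p$-adic terms. As a consequence, the Mumford--Tate conjecture for an abelian variety over a number field is equivalent to a rationality statement at any one finite place, good or bad.
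\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ with algebraic closure $\Kbar$, and let $A$ be an abelian variety over $K$. An embedding $\Kbar\subset\C$ determines the $\Q$-vector space $\Hdg^r(A)\subset \rmH^{2r}_{\dR}(A_{\Kbar})$ of Hodge classes of codimension $r$. By a theorem of Deligne \cite{De1}, this space is the same for every embedding. It is therefore attached to the $p$-adic variety $A$, although its definition involves complex periods. Our purpose is to compute it from the reduction of $A$ and its $p$-adic periods.

After a finite extension of $K$ we have a uniformization $A^{\an}=G^{\an}/Y$. Here $Y$ is a lattice, and $G$ is an extension of an abelian scheme $B$ over $\calO_K$ by a split torus $T$ with character group $X$. The $p$-adic logarithm, normalized by $\log p=0$, gives a decomposition
$$\rmH^1_{\dR}(A)=(Y^\vee\otimes K)\oplus \rmH^1_{\dR}(B_K)\oplus (X\otimes K),$$
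which we recall in \S\ref{sss: splitting}. The valuations of the periods define the monodromy operator $N:X\otimes K\to Y^\vee\otimes K$, which we extend to a derivation of $\rmH^*_{\dR}(A)$.

Let $B_0$ be the geometric special fiber of $B$, and let $\Alg^s(B_0)\subset\rmH^{2s}_{\dR}(B_{\Kbar})$ be the $\Q$-span of the crystalline classes of algebraic cycles on $B_0$. We set
$$\Rat^r(A)=\bigoplus_{a=0}^r\ {\textstyle\bigwedge^a}Y^\vee\otimes\Alg^{r-a}(B_0)\otimes{\textstyle\bigwedge^a}X\ \subset\ \rmH^{2r}_{\dR}(A_{\Kbar}).$$
As an abstract $\Q$-vector space this depends only on $X$, $Y$ and $B_0$. We prove the following.

\begin{introthm}\label{thm: main}
For every abelian variety $A$ over $K$ and every $r$,
$$\Hdg^r(A)=\{\xi\in\Rat^r(A)\ :\ N\xi=0\text{ and }\xi\in\Fil^r\}.$$
\end{introthm}

There is no condition on $p$, on the ramification of $K$, or on the toric rank. Applied to the powers of $A$, the theorem recovers the de Rham form of the Mumford--Tate group from $(X,Y,B_0,N)$ and the Hodge filtration. It may be viewed as a $p$-adic Lefschetz theorem in every codimension, whose conclusion is a Hodge class in place of a cycle. Where the Hodge conjecture is known we obtain cycles.

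\begin{introcor}\label{cor: cycles}
Suppose the Hodge conjecture holds for $A$; this is so if $\dim A\le 5$ \cite{Ma}. Then $\xi\in\rmH^{2r}_{\dR}(A_{\Kbar})$ is the class of an algebraic cycle with rational coefficients if and only if $\xi\in\Rat^r(A)\cap\Fil^r$ and $N\xi=0$.
\end{introcor}

Our motivation comes from abelian varieties $A$ over a number field $\rmE$. Kisin and Zhou \cite{KZ1}, \cite{KZ2} show that the local Galois representations of $A$ at semistable places, taken with values in the Mumford--Tate group, are defined over $\Q$ up to conjugacy. Theorem \ref{thm: main} goes in the opposite direction, from rationality at a finite place to the Mumford--Tate group. Fix a place $v\mid p$ of $\rmE$. The de Rham comparison isomorphism embeds the $p$-adic Tate classes of codimension $r$ on $A^n$ as a $\Q_p$-subspace $\mathscr T^r_v(A^n)$ of $\rmH^{2r}_{\dR}(A^n_{\overline{\rmE}_v})$.

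\begin{introcor}\label{cor: MT}
The Mumford--Tate conjecture holds for $A$ and $p$ if and only if, for all $n$ and $r$, the space $\mathscr T^r_v(A^n)$ is spanned over $\Q_p$ by elements of $\Rat^r(A^n_{\rmE_v})$.
\end{introcor}

We have not been able to prove this rationality. Thus the paper does not establish the Mumford--Tate conjecture, or any new case of it.

For $r=1$, Theorem \ref{thm: main} is essentially contained in the $p$-adic Lefschetz theorems of Berthelot--Ogus \cite{BO} and Yamashita \cite{Ya}. Gregory and Liedtke \cite{GLi} treat divisors on totally degenerate abelian varieties, and show that the variant with $\Q_p$-coefficients proposed by Raskind is false. In higher codimension the expected statement is the $p$-adic variational Hodge conjecture (see \cite{BEK}, \cite{MaP}), whose semistable form is studied in \cite{GLa}. The theorems of \cite{BEK} and \cite{GLa} lift classes to the infinitesimal neighborhoods of the special fiber, but do not give Hodge classes on the generic fiber. The $p$-adic structure of a \emph{given} Hodge locus was described by Noot \cite{No} and Moonen \cite{Mo} at ordinary points, and by Madapusi Pera \cite{MP} along the boundary.

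For good reduction, the inclusion $\Hdg^r\subset\Rat^r$ was recently proved in \cite{OA1}, together with Milne's rationality conjecture. That proof uses the Hodge conjecture for CM abelian varieties \cite{OA2}; see \cite{Mi2} for a survey. We depend on these two preprints, and Theorem \ref{thm: input} states exactly what we take from them.

The main point in the proof of Theorem \ref{thm: main} is to control Hodge classes through the degeneration. After an isogeny, the periods of $A$ have integral valuations. Let $A^{\spl}=(T/Y)\times B_K$ be the abelian variety obtained by splitting $G$ and replacing each period by the power of $p$ with the same valuation. The decomposition above identifies $\rmH^*_{\dR}(A)$ with $\rmH^*_{\dR}(A^{\spl})$, though not their Hodge filtrations.

\begin{introthm}\label{thm: split}
Under this identification, $\Hdg^r(A)=\Hdg^r(A^{\spl})\cap\Fil^r\rmH^{2r}_{\dR}(A_{\Kbar})$.
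\end{introthm}

This result is independent of \cite{OA1} and \cite{OA2}. To prove it, we observe that multiplying the extension data of $A$ by an integer $n$, and the valuations by $n^2$, gives an isogenous variety. Interpolating in $n$ produces a family with parameters $(z,q)$, which has $A^{\spl}$ at $(0,p)$ and a variety isogenous to $A$ at each point $(n,p^{n^2})$. A class in the right hand side stays in $\Fil^r$ along the disc $q=p$, and so remains Hodge there. For the other inclusion we show that a Hodge class on $A$ has bounded denominators at a Zariski dense set of the points $(n,p^{n^2})$. It must then spread over the whole family.

Theorem \ref{thm: split} reduces Theorem \ref{thm: main} to the following statement about $B$.

\begin{introthm}\label{thm: good}
For an abelian scheme $B$ over $\calO_K$, we have $\Hdg^r(B_K)=\Alg^r(B_0)\cap\Fil^r$.
\end{introthm}

Here we look for a CM lifting of $B_0$ on which the given classes are Hodge. As in \cite{LR} and \cite{KMS}, this amounts to finding a cocharacter with a prescribed Galois average. Such a cocharacter need not exist, but it does after replacing $B$ by $B\otimes\rmF$ for a suitable totally real field $\rmF$. We borrow this use of restriction of scalars from \cite{KZ1}. We then pass from the CM lifting to $B\otimes\rmF$ inside a $p$-adic period domain, which is connected by a theorem of Gleason--Louren\c{c}o \cite{GL}. Connectedness plays a similar role in the uniformization theorem of \cite{GLX}.

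The paper is arranged as follows. In \S2 we collect what we need about Hodge loci and about cycles in characteristic $p$. Theorem \ref{thm: good} is proved in \S3. In \S4 we construct the two-parameter family and compute its Gauss--Manin connection. In \S5 we prove Theorems \ref{thm: split} and \ref{thm: main} and their corollaries.

\section{Hodge classes and algebraic classes}

This section fixes notation and records the known results that we use. All fields of characteristic zero are assumed to admit an embedding in $\C$.

\subsection{Hodge loci}

\subsubsection{}For an abelian scheme $A$ over a ring, let $E(A)$ be its universal vector extension and put $\rmH(A)=\Lie E(A)$. Then $\rmH^i_{\dR}(A)=\bigwedge^i\rmH(A)^\vee$, and $\Fil^0\rmH(A)$ is the kernel of $\rmH(A)\to\Lie A$.

Over a field of characteristic zero, a class $\xi\in\Fil^r\rmH^{2r}_{\dR}(A)$ is \emph{Hodge} if it lies in $(2\pi i)^r\rmH^{2r}(A(\C),\Q)$ for some complex embedding. By \cite[2.9, 2.11]{De1} this then holds for all embeddings. Moreover $\xi$ has well-defined components $\xi_\ell$ in $\ell$-adic cohomology, which are fixed by an open subgroup of the Galois group. We call $\xi$ \emph{integral} if every $\xi_\ell$ is. A polarization of $A$ induces a polarization $Q$ of the Hodge structure $\bigwedge^{2r}\rmH^1(A(\C),\Q)$, which is positive definite on Hodge classes.

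\subsubsection{}\label{sss: tensors}The space $\End(\rmH(A)^{\otimes m})$ is a K\"unneth summand of $\rmH^{2m}_{\dR}((A\times A^\vee)^m)$. Conversely, a polarization makes $\rmH^{2r}_{\dR}(A)$ a summand of $\End(\rmH(A)^{\otimes r})$. The inclusions and projections are given by algebraic correspondences. We may therefore speak of Hodge tensors and algebraic tensors, and pass freely between tensors and classes. For tensors the relevant step of the filtration is $\Fil^0$.

\subsubsection{}Let $\scrS$ be the moduli stack over $\Q$ of polarized abelian varieties of a given dimension and degree. Let $\mathbb V\to\scrS$ be the total space of the vector bundle $\rmH^{2r}_{\dR}$.

\begin{lemma}\label{lem: locus}
Let $c>0$.
\begin{enumerate}
\item The integral Hodge classes with $Q(\xi,\xi)\le c$ are the geometric points of a smooth closed substack $Z_c\subset\mathbb V$, which is finite and unramified over $\scrS$.
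\item Let $R$ be a power series ring over a field of characteristic zero, $\calA$ a point of $\scrS(R)$, and $\xi\in\rmH^{2r}_{\dR}(\calA)$ a class whose value at the origin lies in $Z_c$. Then $(\calA,\xi)\in Z_c(R)$ if and only if $\xi$ is horizontal and lies in $\Fil^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $\C$, and after adding a level structure, these classes form a reduced analytic space. Its germ at $(s,\xi)$ is the reduced germ at $s$ of the locus where the flat extension of $\xi$ lies in $\Fil^r$. Its components are connected Shimura varieties, so it is smooth. It is algebraic and finite over the base by \cite[Theorem 1.1]{CDK}. The tautological flat class is algebraic, since the Gauss--Manin connection has regular singularities. We obtain a closed substack of $\mathbb V_\C$. By Deligne's theorem it is stable under $\mathrm{Aut}(\C)$, so it descends to $\Q$.

For (2) we may take the field to be $\C$. The condition is clearly necessary. If $\xi$ is horizontal, it is the pullback of the flat extension of its value at the origin. If it also lies in $\Fil^r$, the equations of the above locus vanish in $R$. So does their radical, because $R$ is reduced.
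\end{proof}

We deduce a rigid analytic form of Deligne's Principle B.

\begin{prop}\label{prop: propagation}
Let $R$ be a smooth affinoid algebra over a complete discretely valued field of characteristic zero, and suppose $R$ is a domain. Let $\calA$ be a polarized abelian scheme over $R$ and $\xi\in\Fil^r\rmH^{2r}_{\dR}(\calA)$ a horizontal class. If $\xi$ is Hodge at one closed point of $\Spec R$, then it is Hodge at all closed points.
\end{prop}
\begin{proof}
After scaling $\xi$, its value at the given point $u$ lies in some $Z_c$. The preimage of $Z_c$ under $\xi:\Spec R\to\mathbb V$ is a closed subscheme. By Lemma \ref{lem: locus} its ideal vanishes in the completion $\widehat R_u$. Since $R$ injects into $\widehat R_u$, this ideal is zero.
\end{proof}

\subsection{Algebraic classes in characteristic $p$}

\subsubsection{}Let $k=\overline{\mathbb F}_p$ and $L=W(k)[1/p]$, and fix an algebraic closure $\Lbar\supset\overline\Q_p$. For an abelian variety $C$ over $k$, let $\Alg^r(C)$ be the $\Q$-span of the cycle classes in the $L$-vector space $\rmH^{2r}_{\mathrm{cris}}(C)$.

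Let $K$ be a finite extension of $\Q_p$ or of $L$, and $B$ an abelian scheme over $\calO_K$. We identify $\rmH^*_{\dR}(B)\otimes\Lbar$ with $\rmH^*_{\mathrm{cris}}(B_0)\otimes\Lbar$ as in \cite{BO}. This identification is horizontal in families with constant reduction. By \cite[3.15]{BO}, a quasi-isogeny between special fibers which respects the Hodge filtrations lifts to a quasi-isogeny.

\begin{thm}\label{thm: input}
\begin{enumerate}
\item \textup{(\cite{OA2})} Every Hodge class on a CM abelian variety is algebraic.
\item \textup{(\cite{Mi1}, \cite[Theorem 3.1]{Mi2}, using (1))} For an abelian variety over $\mathbb F_q$, the rank of the group of codimension $r$ cycles modulo numerical equivalence is the multiplicity of $q^r$ as an eigenvalue of Frobenius on $\rmH^{2r}$.
\item \textup{(\cite{OA1}, using (1))} Let $B$ be an abelian variety over $\overline\Q\subset\overline\Q_p$ with good reduction $B_0$. Then $\Hdg^r(B)\subset\Alg^r(B_0)$.
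\end{enumerate}
\end{thm}

\begin{lemma}\label{lem: injective}
The map $\Alg^r(C)\otimes_\Q L\to\rmH^{2r}_{\mathrm{cris}}(C)$ is injective.
\end{lemma}
\begin{proof}
It suffices to consider the cycles on a model of $C$ over some $\mathbb F_q$. Let $\rho$ be the multiplicity in Theorem \ref{thm: input} (2). The cycle classes of codimension $r$ and of dimension $r$ lie in two generalized eigenspaces of Frobenius, which have dimension $\rho$ and are dual to each other. The intersection pairing on cycles has rank $\rho$, so both eigenspaces are spanned by cycle classes. Hence numerically trivial cycles have class zero. The classes of codimension $r$ thus form a $\Q$-space of dimension $\rho$ whose $L$-span has dimension $\rho$.
\end{proof}

\begin{lemma}\label{lem: specialization}
Let $K/\Q_p$ be finite and $B$ an abelian scheme over $\calO_K$. Then $\Hdg^r(B_K)\subset\Alg^r(B_0)$.
\end{lemma}
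\begin{proof}
Choose a polarization and a level structure. After enlarging $K$, a multiple of a given Hodge class is a $K$-point of the smooth $\Q$-scheme $Z_c$. On a small polydisc around this point the universal abelian variety has constant reduction. The universal class is horizontal, so its crystalline class is constant there. The polydisc contains a $\overline\Q$-point, to which Theorem \ref{thm: input} (3) applies.
\end{proof}

\section{CM liftings and period domains}\label{sec: good}

Here we prove Theorem \ref{thm: good}. By Lemma \ref{lem: specialization} and \S\ref{sss: tensors}, we have to show that every algebraic tensor on $B_0$ which lies in $\Fil^0$ is Hodge on $B$. We may extend scalars. Throughout this section $K$ is a finite extension of $L$, which we enlarge when necessary.

\subsection{Group theoretic results}

\subsubsection{}Let $V=V_p(B_K)$, and let $D=D_{\mathrm{cris}}(V)=\rmH^1_{\mathrm{cris}}(B_0)^\vee$, with Frobenius $\varphi$. Thus $D\otimes_LK=\rmH(B_K)$. Fix a polarization $\lambda$ of $B$, with alternating form $\psi$.

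Let $\fkt$ be the set of all algebraic tensors $t\in\End(D^{\otimes m})$, $m\ge1$, which lie in $\Fil^0$. These are fixed by $\varphi$, so they correspond to Galois invariant tensors $t_p\in\End(V^{\otimes m})$. Let $H\subset\GL(V)$ be the identity component of the stabilizer of the $t_p$. It contains the scalars. It consists of symplectic similitudes, because $\psi^{-1}\otimes\psi\in\fkt$; we write $\kappa$ for the multiplier. We do not yet know that $H$ is reductive.

We may assume that $\Gal(\Kbar/K)$ acts on $V$ through $H(\Q_p)$. Then $U\mapsto D_{\mathrm{cris}}(U)$ is a fiber functor on the representations of $H$. By Steinberg's theorem it is isomorphic to $U\mapsto U\otimes L$, and we fix such an isomorphism. It identifies $D$ with $V\otimes L$, each $t$ with $t_p$, and $\varphi$ with $b\sigma$ for some $b\in H(L)$. By \cite[IV.2.4]{Sa}, the Hodge filtration is split by a cocharacter $\mu$ of $H_{\Lbar}$. We normalize $\mu$ to have weight $0$ on $\Fil^0$ and weight $1$ on the quotient.

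\subsubsection{}Let $I$ be the algebraic $\Q$-group of quasi-isogenies of $B_0$ which fix $\fkt$. Let $\pi$ be the Frobenius endomorphism of a model of $B_0$ over $\mathbb F_q$. We take $q$ so large that all endomorphisms are defined over $\mathbb F_q$, that $\pi\in I(\Q)$, and that $\pi$ generates a Zariski dense subgroup of a torus.

By Tate's theorem, $\End(B_0)\otimes L$ is the commutant of $\pi$ in $\End(D)$. With Lemma \ref{lem: injective}, this shows that $I_L$ is the centralizer of $\pi$ in the stabilizer of $\fkt$. Let $S$ be a maximal $\Q$-torus of $I$. Then $\pi\in S(\Q)$, and $S_L$ is a maximal torus of $H_L$.

The group $\Gamma=\Gal(\overline\Q_p/\Q_p)$ acts on $X_*(S)$. Let $e$ be the projection of $X_*(S)_\R$ onto its $\Gamma$-invariants given by averaging. Define $\nu\in X_*(S)_\Q^\Gamma$ by
$$\langle\chi,\nu\rangle=v_p(\chi(\pi))/v_p(q),\qquad\chi\in X^*(S).$$
The Newton cocharacter of $b$ is $-\nu$. Finally let $\Omega\subset X_*(S)$ be the set of cocharacters which are $H(\Lbar)$-conjugate to $\mu$. This is a single orbit of the Weyl group.

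\begin{lemma}\label{lem: convex}
There is a rational convex combination $x$ of elements of $\Omega$ with $e(x)=\nu$.
\end{lemma}
\begin{proof}
We must show that $\nu$ lies in the rational polytope spanned by $e(\Omega)$. It suffices to prove that
\begin{equation}\label{eqn: Mazur}
\langle\chi,\nu\rangle\le\max_{\mu'\in\Omega}\langle\chi,\mu'\rangle\quad\text{for all }\chi\in X^*(S)^\Gamma.
\end{equation}
Let $U$ be the irreducible representation of the reductive quotient of $H_{\Lbar}$ with extreme weight $\chi$.

Let $\gamma$ be an automorphism of $\Lbar$ inducing $\sigma^n$ on $L$. The semilinear maps $1\otimes\gamma$ on $V\otimes\Lbar$ and $\varphi^n\otimes\gamma$ on $D\otimes\Lbar$ differ by an element of $H(L)$. The second commutes with $\End(B_0)$, so it acts on $X^*(S)$ through the image of $\gamma$ in $\Gamma$, and it fixes $\chi$. Hence $\gamma$ fixes the isomorphism class of $U$. Such $\gamma$ have dense image in $\Gamma$, so a multiple of $U$ descends to a representation $U_0$ of $H$ over $\Q_p$.

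The filtered isocrystal $D_{\mathrm{cris}}(U_0)$ is weakly admissible. Each of its slopes is therefore at least the smallest jump of its filtration. One slope is $-\langle\chi,\nu\rangle$, and the smallest jump is $-\max_{\mu'\in\Omega}\langle\chi,\mu'\rangle$. This gives \eqref{eqn: Mazur}.
\end{proof}

\begin{lemma}\label{lem: F}
There exist a totally real field $\rmF$, with $\rmF_p=\rmF\otimes\Q_p$ a field, and elements $\mu_\tau\in\Omega$ indexed by $\tau\in\Hom(\rmF,\overline\Q_p)$, such that for every $\tau$
$$\int_\Gamma\gamma^{-1}(\mu_{\gamma\tau})\,d\gamma=\nu.$$
\end{lemma}
\begin{proof}
Let $F_1/\Q_p$ be the splitting field of $S_{\Q_p}$, and let $n$ be a common denominator for the coefficients of $x$ in Lemma \ref{lem: convex}. Choose a finite Galois extension $F_2/\Q_p$ containing $F_1$ with $n\mid[F_2:F_1]$. By weak approximation and Krasner's lemma there is a totally real $\rmF$ with $\rmF_p\simeq F_2$. We identify $\Hom(\rmF,\overline\Q_p)$ with $\Gal(F_2/\Q_p)$.

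Choose the $\mu_\tau$ so that their average over each coset of $\Gal(F_2/F_1)$ is $x$. The action of $\Gamma$ on $X_*(S)$ factors through $\Gal(F_1/\Q_p)$, so each of the integrals equals $e(x)=\nu$.
\end{proof}

\subsection{Construction of a CM lifting}

\subsubsection{}Let $B\otimes\rmF$ be the Serre tensor construction in the isogeny category, with the polarization $\lambda_\rmF$ obtained from $\lambda$ and the trace form. Its isocrystal is $D_\rmF=D\otimes_\Q\rmF$, and $D_\rmF\otimes\Lbar=\bigoplus_\tau D_\tau$, where each $D_\tau$ is a copy of $D\otimes\Lbar$.

Let $\epsilon_m\in\rmF^{\otimes m}$ be the idempotent corresponding to the multiplication map $\rmF^{\otimes m}\to\rmF$. For $t\in\fkt\cap\End(D^{\otimes m})$ put
$$t_\rmF=t\otimes\epsilon_m\in\End(D_\rmF^{\otimes m}).$$
This is an algebraic tensor on $B_0\otimes\rmF$. It acts as $t$ on each $D_\tau^{\otimes m}$, and as zero on the other summands. If $t_\rmF$ is Hodge on $B\otimes\rmF$, then $t$ is Hodge on $B$: apply a linear form on $\End_\Q(\rmF^{\otimes m})$ which takes the value $1$ on $\epsilon_m$.

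\begin{prop}\label{prop: CM}
There exist a CM abelian scheme $C$ over $\calO_K$ and a quasi-isogeny $C_0\to B_0\otimes\rmF$ with the following properties.
\begin{enumerate}
\item The Hodge filtration of $C$ on $\bigoplus_\tau D_\tau$ is split by $(\mu_\tau)_\tau$.
\item For every $t\in\fkt$, the tensor $t_\rmF$ is Hodge on $C$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\rmE_1\subset\End(B_0)\otimes\Q$ be the algebra generated by $S(\Q)$. It is commutative and semisimple, and its homomorphisms to $\overline\Q_p$ correspond to the weights $\chi$ of $S$ on $D\otimes\Lbar$. The Rosati involution sends $s\in S(\Q)$ to $\kappa(s)s^{-1}$. So it preserves $\rmE_1$ and exchanges $\chi$ with $\kappa-\chi$.

We have $\langle\chi,\mu_\tau\rangle\in\{0,1\}$ and $\langle\kappa,\mu_\tau\rangle=1$, so $\chi\neq\kappa-\chi$. By positivity of the Rosati involution, $\rmE_2=\rmE_1\otimes\rmF$ is then a product of CM fields $\rmE_{2,i}$, and
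$$\Phi=\{(\chi,\tau):\langle\chi,\mu_\tau\rangle=1\}\subset\Hom(\rmE_2,\overline\Q_p)$$
is a CM type.

For $\ell\ne p$ we have $V_\ell(B_0\otimes\rmF)\simeq\prod_i(\rmE_{2,i}\otimes\Q_\ell)^{m_i}$ for some integers $m_i$. Let $C_i$ be an abelian variety with CM by $\rmE_{2,i}$ and the type induced by $\Phi$. Put $C=\prod_iC_i^{m_i}$. We may assume that $C$ has good reduction, and that $C_0$ is defined over $\mathbb F_q$, with Frobenius $\pi'\in\rmE_2$.

By the Shimura--Taniyama formula \cite[Lemme 5]{Ta} and Lemma \ref{lem: F},
$$\frac{v_p((\chi,\tau)(\pi'))}{v_p(q)}=\int_\Gamma\langle\gamma\chi,\mu_{\gamma\tau}\rangle\,d\gamma=\langle\chi,\nu\rangle=\frac{v_p(\chi(\pi))}{v_p(q)}.$$
Thus $\pi'/\pi$ has absolute value $1$ at every place, and is a root of unity. After enlarging $q$ we have $\pi'=\pi$. Tate's theorem now gives an $\rmE_2$-linear quasi-isogeny $C_0\to B_0\otimes\rmF$. Property (1) holds by the definition of $\Phi$.

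By (1), $\MT(C)$ is contained in the subtorus $\Res_{\rmF/\Q}S_\rmF$ of $\Res_{\rmE_2/\Q}\GG_m$. This subtorus fixes $t_\rmF$. Hence $t_\rmF$ is an $\Lbar$-linear combination of Hodge tensors on $C$. These Hodge tensors are algebraic by Theorem \ref{thm: input} (1), so they form a $\Q$-subspace of the algebraic tensors on $C_0$. Since $t_\rmF$ is itself algebraic on $C_0$, Lemma \ref{lem: injective} shows that it lies in this subspace.
\end{proof}

\begin{cor}\label{cor: reductive}
The group $H$ is reductive.
\end{cor}
\begin{proof}
The Hodge filtration of $C$ is Lagrangian for $\lambda_\rmF$. So a multiple of $\lambda_\rmF$ lifts to $C$, and the lift is a polarization. Fix an isomorphism $\Lbar\simeq\C$, and let $h$ be the Hodge structure on $W=\rmH_1(C(\C),\R)$. Consider the subgroup of $\Sp(W)$ which commutes with $\rmF$ and fixes all the $t_\rmF$. It is stable under the Cartan involution $\mathrm{ad}\,h(i)$, and hence is reductive. Over $\C$, its identity component is that of $\prod_\tau(H\cap\Sp(\psi))$. Since $H$ is generated by $H\cap\Sp(\psi)$ and the scalars, it is reductive.
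\end{proof}

\subsection{Period domains}

\subsubsection{}Let $H_\rmF=\Res_{\rmF_p/\Q_p}H_{\rmF_p}\subset\GL(V\otimes\rmF)$, a connected reductive group. We regard $b$ and the minuscule cocharacter $\mu$ as taking values in $H_\rmF$ via the diagonal. The associated flag variety $\calF$ parameterizes the filtrations on $\bigoplus_\tau D_\tau$ which are split on each $D_\tau$ by an $H$-conjugate of $\mu$. We view $\calF$ as an adic space over $K$. At every point of $\calF$ the filtration is Lagrangian, and all the $t_\rmF$ lie in $\Fil^0$. The filtrations of $B\otimes\rmF$ and of $C$ are points $x_B$ and $x_C$ of $\calF$.

A point of $\calF$ defines a modification of the $H_\rmF$-bundle attached to $b$ on the Fargues--Fontaine curve. The \emph{admissible locus} $\calF^a$ is the open subspace where the modified bundle is trivial. It contains $x_B$, by the construction of $b$ and $\mu$ from a crystalline representation with values in $H$. By \cite[Theorem 1.1]{GL}, together with \cite[24.1.2]{SW2}, a non-empty admissible locus for a connected reductive group is geometrically connected. Thus $\calF^a$ is connected.

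The Kottwitz invariant of the modified bundle is constant on $\calF$, hence trivial. So the bundle is trivial exactly when its Newton point is, and this can be tested in a faithful representation. Therefore $\calF^a$ is the intersection of $\calF$ with the admissible locus for $\GL(V\otimes\rmF)$. In particular $x_C\in\calF^a$.

\subsubsection{}Consider the Rapoport--Zink space of the $p$-divisible group of $B_0\otimes\rmF$, without additional structure. Its period morphism is \'etale \cite[5.17]{RZ}, and its image is the admissible locus for $\GL(V\otimes\rmF)$ \cite[Theorem 6.2.1]{SW1}. By base change we obtain an \'etale surjection $\calU\to\calF^a$.

Cover $\calU$ by connected affinoids $\mathrm{Spa}\,R$ which come from $R^\circ$-points of the Rapoport--Zink space. By the Serre--Tate theorem, such a point gives a formal abelian scheme $\calA$ over $R^\circ$ with a quasi-isogeny to $B_0\otimes\rmF$ modulo $p$. It comes with a horizontal isomorphism $\rmH(\calA)[1/p]\simeq D_\rmF\otimes_LR$, which carries the Hodge filtration to the one pulled back from $\calF$ \cite[5.15]{RZ}. This filtration is Lagrangian. By Grothendieck--Messing theory a multiple of $\lambda_\rmF$ therefore lifts to $\calA$. Hence $\calA$ algebraizes to a polarized abelian scheme.

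\begin{proof}[Proof of Theorem \ref{thm: good}]
Let $t\in\fkt$. On each of the above affinoids, $t_\rmF$ is horizontal and lies in $\Fil^0$. By Proposition \ref{prop: propagation} it is Hodge either at all classical points of the affinoid or at none. Let $\calF_1$ and $\calF_2$ be the unions of the images in $\calF^a$ of the affinoids of the first and second kind. These are open sets which cover $\calF^a$.

Two liftings with the same Hodge filtration on $D_\rmF\otimes\Lbar$ are related by a quasi-isogeny inducing the identity on $D_\rmF$. So whether $t_\rmF$ is Hodge on a lifting depends only on its filtration. It follows that $\calF_1\cap\calF_2$ has no classical point, and hence is empty. It also follows, by Proposition \ref{prop: CM}, that $x_C\in\calF_1$. As $\calF^a$ is connected, $x_B\in\calF_1$. Thus $t_\rmF$ is Hodge on $B\otimes\rmF$, and $t$ is Hodge on $B$.
\end{proof}

\section{Deformations of semistable abelian varieties}

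In this section we join a semistable abelian variety to a split one, in such a way that the Hodge filtration moves along an orbit of the weight cocharacter. From now on $K$ is a finite extension of $\Q_p$.

\subsection{Raynaud uniformization}

\subsubsection{}Let $A$ be a polarized abelian variety over $K$ with split semistable reduction. We recall its degeneration data \cite[II, III]{FC}. These consist of a polarized abelian scheme $(B,\lambda_B)$ over $\calO_K$, an inclusion of lattices $\phi:Y\to X$ of finite index, and a triple $(c,c',\tau)$. Here
\begin{itemize}
\item $c:X\to B^\vee$ and $c':Y\to B$ are homomorphisms with $\lambda_Bc'=c\phi$;
\item $\tau(y,x)$ is a $K$-point of the Poincar\'e biextension above $(c'(y),c(x))$, which is bimultiplicative, and symmetric on $Y\times Y$;
\item the pairing $\beta(y,x)=v_p(\tau(y,x))$ is positive definite on $Y\times Y$.
\end{itemize}
Let $T=\Hom(X,\GG_m)$. The map $c$ defines the extension $G$ of $B$ by $T$, and $(c',\tau)$ defines $u:Y\to G(K)$. Then $M=[Y\to G]$ is a $1$-motive, and $A^{\an}=G^{\an}/u(Y)$. We view $\beta$ as a map $N:Y\to X_*(T)\otimes\Q$. The operator on cohomology in the introduction is its transpose.

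\subsubsection{}\label{sss: rescale}For $n\ge1$ let $A^{(n)}$ be the polarized abelian variety with the same $(B,\lambda_B,\phi)$ and the triple
$$(nc,\ nc',\ (y,x)\mapsto\tau(ny,nx)).$$
Its semi-abelian variety is the pushout of $G$ along $n:T\to T$. The natural map from $G$ to this pushout induces a quasi-isogeny $\theta_n:A\to A^{(n)}$. It acts by $n^{-1}$, $1$ and $n$ on $Y$, $B$ and $T$ respectively, and so it preserves the polarizations. It is an isomorphism on $\ell$-adic Tate modules for every prime $\ell\nmid n$.

We call $A$ \emph{normalized} if $\beta$ is integral and the triple $(c,c',\tau^\flat)$, where $\tau^\flat=p^{-\beta}\tau$, is trivial modulo $p^2$. Since $\calO_K/p^2$ is finite, $A^{(n)}$ is normalized when $n$ is sufficiently divisible.

\subsubsection{}\label{sss: splitting}Let $[Y\to\tE]$ be the universal vector extension of $M$ \cite[10.1]{De2}. There is an exact sequence
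$$0\to E(G)\to\tE\to Y\otimes\GG_a\to0,\qquad E(G)=G\times_BE(B),$$
in which $Y$ maps to $Y\otimes\GG_a$ in the obvious way. We have $E(A)^{\an}=\tE^{\an}/Y$ (see \cite{Ra}, \cite{CI}), so that $\rmH(A)=\Lie\tE$.

The logarithm of the Lie group $\tE(K)$ extends uniquely to a homomorphism $\log:\tE(K)\to\rmH(A)$ which kills $\eta(p)$ for all $\eta\in X_*(T)$. Let $\rmH_0\subset\rmH(A)$ be the span of $\log Y$, and put $\rmH_{-2}=\Lie T$. Let $\rmH_{-1}$ be the orthogonal complement of $\rmH_0+\rmH_{-2}$ for the polarization.

Then $\rmH(A)$ is the direct sum of these three spaces. Moreover $\rmH_{-1}$ lies in $\Lie E(G)$ and maps isomorphically to $\rmH(B_K)$. These facts are familiar from \cite{CI}, and they also follow from Proposition \ref{prop: connection} below. We obtain an isomorphism
\begin{equation}\label{eqn: splitting}
\rmH(A)\simeq\mathbb D:=(Y\otimes K)\oplus\rmH(B_K)\oplus(X_*(T)\otimes K),
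\end{equation}
whose dual is the decomposition in the introduction.

Let $w(n)$ act on the three summands of $\mathbb D$ by $n^{-1}$, $1$ and $n$. The construction is functorial for $\theta_n$, which therefore acts on $\mathbb D$ by $w(n)$. The fixed space of $w$ in $\bigwedge^{2r}\mathbb D^\vee$ is
$$\bigoplus_a{\textstyle\bigwedge^a}Y^\vee\otimes\rmH_{\dR}^{2r-2a}(B_K)\otimes{\textstyle\bigwedge^a}X.$$

\subsection{A two-parameter family}

\subsubsection{}Assume that $A$ is normalized, and let $R^\circ=\calO_K\langle z\rangle$ and $R=R^\circ[1/p]$. Suppose $P$ is a section of a smooth commutative group scheme over $R^\circ$ which is trivial modulo $p^2$. Then $zP=\exp(z\log P)$ is again such a section. At an integer $z=n$ it specializes to $nP$.

This defines $zc$ and $zc'$ over $R^\circ$. We define $\tau^\flat_z(y,x)$ by multiplying $\tau^\flat(y,x)$ by $z$ for each of the two group laws of the biextension in turn. At $z=n$ it specializes to $\tau^\flat(ny,nx)$. The triple $(zc,zc',\tau_z^\flat)$ satisfies the additivity, bimultiplicativity and symmetry conditions at every positive integer $z$. These points are Zariski dense in $\Spec R^\circ$, so the conditions hold identically.

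We obtain a polarized $1$-motive $M^\flat=[Y\to G_z]$ over $R^\circ$. It is split modulo $p^2$, and also at $z=0$.

\subsubsection{}\label{sss: family}Let $\Lambda=R^\circ[\![q]\!]$ and $\Sigma=\Spec\Lambda[1/pq]$. The scheme $\Sigma$ is regular and integral. Mumford's construction \cite[III]{FC}, applied over $\Lambda$ to the triple $(zc,zc',q^\beta\tau_z^\flat)$, gives a polarized abelian scheme $\calA$ over $\Sigma$. The construction commutes with specialization. Thus the fiber of $\calA$ at the point
$$x_n:\ (z,q)=(n,p^{n^2})$$
is $A^{(n)}$. Its fiber at $(0,p^m)$ is the product $A^{\spl}_m=(T/p^{m\beta})\times B_K$, where $p^{m\beta}$ denotes the lattice $Y$ embedded in $T(K)$ by the pairing $p^{m\beta(y,x)}$. We have $A^{\spl}=A^{\spl}_1$.

\begin{lemma}\label{lem: dense}
Let $\ell\neq p$ be a prime. The points $x_n$, for $n$ a power of $\ell$, are Zariski dense in $\Sigma$.
\end{lemma}
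\begin{proof}
Suppose a nonzero $f\in\Lambda$ vanishes at all of them. After dividing by a power of $q$, we may assume that $f_0=f(z,0)\in R^\circ$ is nonzero. Then $p^{n^2}$ divides $f_0(n)$ whenever $n$ is a power of $\ell$. Each $\ell^j$ is the $p$-adic limit of $\ell^{j+(p-1)p^i}$ as $i\to\infty$. Hence $f_0(\ell^j)=0$ for all $j$. This is impossible, since a nonzero element of $R^\circ$ has finitely many zeros.
\end{proof}

\subsection{The Gauss--Manin connection}

\subsubsection{}For $m\ge1$ let $\calA_m$ be the abelian scheme over $R$ obtained from $\calA$ by setting $q=p^m$. In this subsection $[Y\to\tE]$ denotes the universal vector extension of $M^\flat$, and $y^\flat\in\tE(R^\circ)$ is the image of $y\in Y$.

Let $Y_m\subset\tE(R)$ consist of the sections $y^\flat\cdot p^{m\beta(y,\cdot)}$, where the second factor is a constant point of $T$. By \cite{BL}, $\calA_m^{\an}$ is the quotient of $G_z^{\an}$ by the image of $Y_m$. So $\tE^{\an}/Y_m$ is a vector extension of $\calA_m^{\an}$. It is algebraic by GAGA, and it is universal because its fibers are. Hence $\calH=\Lie\tE\otimes R$ is identified with $\rmH(\calA_m)$ for every $m$. The Hodge filtration is the kernel of $\calH\to\Lie G_z\otimes R$, and does not depend on $m$.

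\begin{prop}\label{prop: connection}
The Gauss--Manin connection of $\calA_m$ on $\calH$ does not depend on $m$. There is a horizontal isomorphism $\calH\simeq\mathbb D\otimes_KR$, also independent of $m$, which specializes to \eqref{eqn: splitting} on every fiber of every $\calA_m$.
\end{prop}
\begin{proof}
We begin with a rigidity statement: every analytic homomorphism from $T$ or $E(G_z)$ to a vector group over $R$ is zero. This can be checked on fibers. For $T$ it follows by expanding in a Laurent series. It remains to treat a homomorphism $f:E(B_K)^{\an}\to\GG_a^{\an}$. Its restriction to the vector part of $E(B_K)$ is linear, and $f$ splits the pushout of $E(B_K)$ along this linear form. By GAGA and universality the linear form is zero. So $f$ factors through the proper variety $B_K$, and vanishes.

Let $R[\varepsilon]$ be the dual numbers. Write $\tE'$ and $\tE''$ for the pullbacks of $\tE^{\an}$ to $R[\varepsilon]$ along $z\mapsto z+\varepsilon$ and $z\mapsto z$. The two pullbacks of $E(\calA_m)$ are related by a unique isomorphism lifting the identity, and its differential is the Gauss--Manin connection (\cite{MM}; see also \cite[\S6]{Bo}). Since $\tE^{\an}\to E(\calA_m)^{\an}$ is \'etale, this isomorphism lifts to an isomorphism of groups
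$$\alpha_m:\tE'\to\tE''.$$
It reduces to the identity modulo $\varepsilon$, and it matches the two pullbacks of each section in $Y_m$.

Two liftings to $R[\varepsilon]$ of a homomorphism differ by a homomorphism to a vector group. The rigidity statement therefore has three consequences:
\begin{itemize}
\item $\alpha_m$ is the identity on $T$;
\item $\alpha_m$ matches the two pullbacks of $E(G_z)$;
\item $\alpha_m$ commutes with their projections to $E(B)$.
\end{itemize}
By the first, $\alpha_m$ matches the two pullbacks of each $y^\flat$. The difference of $\alpha_m$ and $\alpha_1$ is then a homomorphism from $\tE^{\an}$ to a vector group which kills $E(G_z)$ and all the $y^\flat$. The $y^\flat$ span the quotient $Y\otimes\GG_a$, so the difference is zero. This proves the first assertion.

The same three properties show that $X_*(T)\subset\calH$ consists of horizontal sections, that $\Lie E(G_z)$ is stable under the connection, and that its projection to $\rmH(B_K)\otimes R$ is horizontal. Since $M^\flat$ is split modulo $p^2$, the section $p^2y^\flat$ is trivial modulo $p^2$. So $\log y^\flat$ is an element of $\calH$. It is horizontal, because $\alpha_m$ commutes with logarithms and matches the pullbacks of $y^\flat$. As $\log p=0$, it is also the logarithm of the corresponding section of $Y_m$.

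Thus $\log Y$ and $X_*(T)$ span a subbundle of $\calH$ stable under the connection. The polarization is horizontal, so the orthogonal complement $\calH_{-1}$ of this subbundle is stable too. At $z=0$ the polarized variety is the product $A^{\spl}_m$. There $\log Y$ and $X_*(T)$ give a basis of $\rmH(T/p^{m\beta})$, and $\calH_{-1}$ has fiber $\rmH(B_K)$.

A horizontal map of vector bundles over $R$ has constant rank. Hence $\calH$ is the direct sum of $Y\otimes R$, $\calH_{-1}$ and $X_*(T)\otimes R$. For the same reason, $\calH_{-1}$ lies in $\Lie E(G_z)$ and maps isomorphically to $\rmH(B_K)\otimes R$. Finally $\calH_{-1}$ is determined by the connection and its fiber at $z=0$, so it does not depend on $m$.
\end{proof}

We write $\Fil_z$ for the resulting family of filtrations on $\mathbb D$ and on $\bigwedge^*\mathbb D^\vee$. Thus $\Fil_1$ is the Hodge filtration of $A$, and $\Fil_0$ is that of each $A_m^{\spl}$.

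\begin{cor}\label{cor: orbit}
Let $\xi\in\bigwedge^{2r}\mathbb D^\vee$ be fixed by $w$. If $\xi\in\Fil^r_1$, then $\xi\in\Fil_z^r$ identically in $z$.
\end{cor}
\begin{proof}
For $n\geq 1$ the fiber of $\calA_{n^2}$ at $z=n$ is $A^{(n)}$, and $\theta_n$ acts by $w(n)$. Hence $\Fil_n=w(n)\Fil_1$. The image of $\xi$ in the vector bundle $\bigwedge^{2r}\calH^\vee/\Fil^r$ therefore vanishes at every positive integer. So it is zero.
\end{proof}

\section{Hodge classes on semistable abelian varieties}

We now combine the results of \S3 and \S4. Every class we consider is defined over a finite extension of $K$, and we enlarge $K$ accordingly.

\subsection{The split case}

\subsubsection{}Let $\mathrm{Inv}^a$ be the kernel of $N$ on $\bigwedge^aY^\vee\otimes\bigwedge^aX\otimes\Q$.

\begin{lemma}\label{lem: split case}
For every $m\geq1$,
$$\Hdg^r(A_m^{\spl})=\bigoplus_a\mathrm{Inv}^a\otimes\Hdg^{r-a}(B_K).$$
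In particular this space is independent of $m$, and its elements are fixed by $w$ and killed by $N$.
\end{lemma}
\begin{proof}
Let $C$ be the Tate curve $\GG_m/p^\Z$. The map $mN:Y\to X_*(T)$ induces an isogeny $Y\otimes C\to T/p^{m\beta}$. The group $\SL(\rmH(C))$ thus acts on $\mathbb D$, trivially on $\rmH(B_K)$. Its diagonal torus is $w$, and one of its root spaces is spanned by $N$. Its invariants in $\rmH^*_{\dR}(Y\otimes C)$ are therefore $\bigoplus_a\mathrm{Inv}^a\otimes K$.

Inertia acts trivially on $V_\ell(B_K)$ and through non-trivial unipotent elements on $V_\ell(C)$. By Deligne's theorem, the kernel of $\MT(C\times B_K)\to\MT(B_K)$ then contains a non-trivial unipotent element. This kernel is normal in $\MT(C)=\GL_2$, so it contains $\SL_2$. Hence every Hodge class on $A_m^{\spl}$ lies in $\bigoplus_a\mathrm{Inv}^a\otimes\rmH^{2r-2a}_{\dR}(B_{\Kbar})$.

It remains to see that $\mathrm{Inv}^a$ consists of Hodge classes. The two generators of $\rmH^1_{\dR}(C)$ given by \eqref{eqn: splitting} are, up to sign, $\omega=dt/t$ and its Gauss--Manin derivative along $q\,d/dq$. Their cup product is $\pm1$ \cite[A1.3]{Ka}. So $\mathrm{Inv}^1$ is spanned by pullbacks of the class of a point under homomorphisms $Y\otimes C\to C$. By the first fundamental theorem of invariant theory, $\mathrm{Inv}^a$ is spanned by products of elements of $\mathrm{Inv}^1$.
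\end{proof}

\subsection{The main theorem}

\subsubsection{}We first show that a Hodge class on $A$ extends over the family of \S\ref{sss: family}. Assume $A$ is normalized and fix a prime $\ell\neq p$. For a class $\xi$ on $A$, write $\theta_n\xi$ for the corresponding class on $A^{(n)}$.

\begin{lemma}\label{lem: integral}
Let $\xi$ be an integral Hodge class on $A$, and $n$ a power of $\ell$. Then $\theta_n\xi$ is integral.
\end{lemma}
\begin{proof}
Only integrality at $\ell$ is in question. Let $M_n^\flat$ be the fiber of $M^\flat$ at $z=n$. This is a $1$-motive over $\calO_K$ with split special fiber. Hence, as Galois modules,
$$T_\ell(M_n^\flat)=(Y\otimes\Z_\ell)\oplus T_\ell(B)\oplus T_\ell(T).$$

Choose compatible roots $p^{1/\ell^i}$. An $\ell^i$-torsion point of $M_n^\flat$ is represented by a pair $(y,g)$, with $\ell^ig$ the image of $y$. Multiplying $g$ by $p^{n^2\beta(y,\cdot)/\ell^i}\in T(\Kbar)$ gives an isomorphism $T_\ell(M_n^\flat)\simeq T_\ell(A^{(n)})$. All the $T_\ell(A^{(n)})$ are now identified with the displayed lattice, and $\theta_n$ acts on it by $w(n)$. So it suffices to show that $\xi_\ell$ is fixed by $w$.

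The identification is equivariant for the Galois group of $K(p^{1/\ell^\infty})$. This field has finite residue field. So there is an element of its Galois group which fixes $\xi_\ell$ and induces the $p^f$-Frobenius for some $f\geq1$. Its eigenvalues on the three summands have complex absolute values $1$, $p^{f/2}$ and $p^f$. An invariant of this element in $\rmH^{2r}(A_{\Kbar},\Q_\ell(r))$ must involve the first and third summands equally often. It is therefore fixed by $w$.
\end{proof}

\begin{prop}\label{prop: spread}
Let $\xi\in\Hdg^r(A)$. There is an integer $n\ge1$ such that $w(n)\xi\in\Fil^r_z$ identically in $z$.
\end{prop}
\begin{proof}
We may assume that $\xi$ is integral. Choose $c>Q(\xi,\xi)$, and let $Z$ be the pullback of $Z_c$ along the map $\Sigma\to\scrS$ given by $\calA$. It is finite and unramified over $\Sigma$. The quasi-isogenies $\theta_n$ preserve $Q$. By Lemma \ref{lem: integral}, for each power $n$ of $\ell$ the class $\theta_n\xi$ thus gives a point $\tilde x_n\in Z(K)$ above $x_n$.

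The scheme $Z$ has finitely many irreducible components, and each has closed image in $\Sigma$. By Lemma \ref{lem: dense}, one of the components containing some $\tilde x_n$ maps onto $\Sigma$. Give this component $Z'$ its reduced structure. It is integral, unramified and dominant over the normal scheme $\Sigma$. Hence it is \'etale over $\Sigma$ \cite[I.9.5]{SGA1}.

Consider the formal arc $\Spec K[\![z-n]\!]\to\Sigma$ given by $q=p^{n^2}$. It lifts to an arc in $Z'$ through $\tilde x_n$. By Lemma \ref{lem: locus} (2), $\theta_n\xi$ extends along this arc to a horizontal class in $\Fil^r$. By Proposition \ref{prop: connection}, this extension is the constant class $w(n)\xi$. So the image of $w(n)\xi$ in $\bigwedge^{2r}\calH^\vee/\Fil^r$ vanishes to infinite order at $z=n$, and hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: split}]
The quasi-isogeny $\theta_n$ acts by $w(n)$, which fixes $\Hdg^r(A^{\spl})$ pointwise by Lemma \ref{lem: split case}. We may therefore assume that $A$ is normalized.

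Let $\xi\in\Hdg^r(A^{\spl})\cap\Fil_1^r$. Since $\xi$ is fixed by $w$, Corollary \ref{cor: orbit} shows that it defines a horizontal section of $\Fil^r\rmH^{2r}_{\dR}(\calA_1)$. This section is Hodge at $z=0$. By Proposition \ref{prop: propagation} it is Hodge at $z=1$, where the fiber is $A$.

Conversely let $\xi\in\Hdg^r(A)$, and take $n$ as in Proposition \ref{prop: spread}. Then $w(n)\xi$ is a horizontal section of $\Fil^r\rmH^{2r}_{\dR}(\calA_{n^2})$. Its value at $z=n$ is the Hodge class $\theta_n\xi$. By Proposition \ref{prop: propagation} it is Hodge at $z=0$, so $w(n)\xi\in\Hdg^r(A_{n^2}^{\spl})$. Lemma \ref{lem: split case} now gives $\xi=w(n)\xi\in\Hdg^r(A^{\spl})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The map $w(n)$ fixes $\Rat^r(A)$ pointwise and conjugates $N$ to $n^2N$. So we may again assume that $A$ is normalized.

Let $\xi\in\Hdg^r(A)$. By Theorem \ref{thm: split} and Lemma \ref{lem: split case}, it lies in $\bigoplus_a\mathrm{Inv}^a\otimes\Hdg^{r-a}(B_K)$. Hence $N\xi=0$, and $\xi\in\Rat^r(A)$ by Lemma \ref{lem: specialization}.

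Conversely let $\xi\in\Rat^r(A)\cap\Fil_1^r$ with $N\xi=0$. Choose bases $(e_{a,i})_i$ of the spaces $\mathrm{Inv}^a$, and write
$$\xi=\sum_{a,i}e_{a,i}\otimes\xi_{a,i},\qquad\xi_{a,i}\in\Alg^{r-a}(B_0).$$
Since $\xi$ is fixed by $w$, Corollary \ref{cor: orbit} gives $\xi\in\Fil_0^r$. The filtration $\Fil_0$ is the tensor product of the Hodge filtration of $B$ and the filtration by degree in $X$. Therefore $\xi_{a,i}\in\Fil^{r-a}$. By Theorem \ref{thm: good} each $\xi_{a,i}$ is Hodge on $B_K$. So $\xi\in\Hdg^r(A^{\spl})$ by Lemma \ref{lem: split case}, and $\xi\in\Hdg^r(A)$ by Theorem \ref{thm: split}.
\end{proof}

\subsection{Consequences}

\subsubsection{}Corollary \ref{cor: cycles} follows at once from Theorem \ref{thm: main}. We turn to the global statement.

\begin{proof}[Proof of Corollary \ref{cor: MT}]
The connected $p$-adic monodromy group of $A$ is reductive by Faltings' theorem, contains the scalars by Bogomolov's theorem, and lies in $\MT(A)_{\Q_p}$ by Deligne's theorem. So the conjecture is equivalent to the inequalities
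$$\dim_{\Q_p}\mathscr T^r_v(A^n)\le\dim_\Q\Hdg^r(A^n)\quad\text{for all }n,r.$$

Suppose the conjecture holds. The comparison isomorphism takes $\xi_p$ to $\xi$ for every Hodge class $\xi$ \cite{Bl}. Hence $\mathscr T_v^r(A^n)$ is spanned by Hodge classes, and these lie in $\Rat^r$ by Theorem \ref{thm: main}.

For the converse, note that a Tate class is fixed by an open subgroup of the decomposition group at $v$. Its image therefore lies in $\Fil^r$, and is killed by the monodromy operator of $D_{\mathrm{st}}$. By \cite{CI} this operator is a nonzero multiple of $N$. Theorem \ref{thm: main} shows that every element of $\mathscr T^r_v(A^n)\cap\Rat^r$ is Hodge. If these elements span $\mathscr T^r_v(A^n)$, the inequality follows.
\end{proof}

\subsubsection{}When $A$ is totally degenerate the answer is completely explicit, and its proof does not use Theorem \ref{thm: input}. In this case $B=0$, and the period matrix is an element $\tau\in\Hom(X,Y^\vee)\otimes K^\times$. Letting it act as a derivation gives a map
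$$\partial_\tau:{\textstyle\bigwedge^r}Y^\vee\otimes{\textstyle\bigwedge^r}X\longrightarrow{\textstyle\bigwedge^{r+1}}Y^\vee\otimes{\textstyle\bigwedge^{r-1}}X\otimes K^\times.$$

\begin{cor}
If $A$ is totally degenerate, then $\Hdg^r(A)=\ker(\partial_\tau)\otimes\Q$.
\end{cor}
\begin{proof}
Here $\tE=(Y\otimes\GG_a)\times T$, and $y$ maps to $(y,u(y))$. So $\Fil^1\rmH^1_{\dR}(A)$ is the graph of $\mathscr L=\log\tau:X\otimes K\to Y^\vee\otimes K$. A class $\xi\in\Rat^r(A)$ then lies in $\Fil^r$ if and only if $\exp(-\mathscr L)\xi$ has degree at least $r$ in $X$. This holds if and only if $\mathscr L\xi=0$.

Now $N\xi$ and $\mathscr L\xi$ are the images of $\partial_\tau\xi$ under $v_p$ and $\log$. These two maps are jointly injective on $K^\times\otimes\Q$, and the result follows from Theorem \ref{thm: main}.
\end{proof}

\begin{remarks}
\hspace{.1mm}
\begin{enumerate}
\item The condition $N\xi=0$ cannot be omitted from Theorem \ref{thm: main}. On the square of $\GG_m/p^\Z$ we have $\mathscr L=0$, so the four-dimensional space $\Rat^1$ lies in $\Fil^1$. The N\'eron--Severi group has rank three.
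\item Lemma \ref{lem: injective} does not give the rationality required in Corollary \ref{cor: MT}. The equations $\xi\in\Fil^r$ and the condition of Galois invariance have $p$-adic coefficients, and a subspace of $\Rat^r\otimes\Q_p$ which they cut out need not have a rational basis. For invariance under the decomposition group alone this really fails, by the examples of \cite{GLi}. A proof of the Mumford--Tate conjecture along these lines would therefore need a global argument.
\end{enumerate}
\end{remarks}

\end{document}
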